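\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\z{\mathbf z}
\newcommand\g{\mathbf g}
\newcommand\bR{\mathbb R}
\newcommand\e{\mathbb E}
\newcommand\p{\mathbb P}
\newcommand\tr{\operatorname{tr}}
\newcommand\rk{\operatorname{rank}}
\newcommand\var{\operatorname{Var}}
\newcommand\pto{\stackrel p\rightarrow}
\newcommand\wt{\widetilde}
\newcommand\pf[1]{\medskip\noindent{\bf Proof of #1.}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\Large Necessary and sufficient conditions for the universality of spectral distributions of sample covariance matrices
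\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\y_p$ be random vectors in $\bR^p$ with $\e\|\y_p\|^2=O(p)$, and let the sample size be proportional to $p$. We prove that the spectral distribution of the sample covariance matrix is asymptotically that of a conditionally Gaussian model if and only if $\y_p$ satisfies a delocalization condition. The sufficient conditions that we give for a prescribed model need no moments and are strictly weaker than the law of large numbers for quadratic forms. We also characterize, with no a priori assumption, the vectors that obey the Marchenko--Pastur law. An isotropic vector does so if and only if its squared length is $p+o(p)$ and its largest inner product with the other observations is $o(p)$, in probability.
\end{abstract}

\section{Introduction}

Let $S_n$ be the sample covariance matrix of $n$ independent copies of a random vector $\y_p$ in $\bR^p$, where $p/n\to c>0$. Since the work of Marchenko and Pastur \cite{MP}, the empirical spectral distribution (ESD) of $S_n$ has mostly been studied through the concentration of the quadratic forms $\y_p^\top A\y_p$; see Bai and Zhou \cite{BZ} and Pajor and Pastur \cite{PP}. A general result of this type is the universality principle of Yaskov \cite[Theorem 2.2]{Y14}. It compares $\y_p$ with a conditionally Gaussian vector with a random covariance matrix $\Sigma_p$, provided that all bounded quadratic forms concentrate near $\tr(\Sigma_pA)$. Concentration, in a stronger form, is also the hypothesis of the recent local law of Ma and Misiakiewicz \cite{MM}.

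An example of Adamczak \cite{A} shows that concentration near $\tr A$ is not necessary for the Marchenko--Pastur (MP) law. The converse results known to us are of two kinds. For isotropic vectors, \cite{Y16} gives a criterion in terms of quadratic forms of the random resolvent of $S_n$ itself. Alternatively, one asks more of the spectrum: concentration is equivalent to the MP law for \emph{all} projections of an isotropic vector \cite{Y15}. Xie \cite{X} has extended this to vectors of random length, without moment assumptions and with projections of a single rank. It is also known that the length of an isotropic vector obeying the MP law must concentrate \cite{Y15}. Sufficient conditions for the MP law that allow concentration to fail were obtained by a martingale method in \cite{Y23}. We have not compared them with ours, and they may overlap with the sufficiency half of Theorem \ref{iso}.

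We give criteria that concern the single matrix $S_n$ and are stated in terms of the distribution of $\y_p$. They rest on a delocalization condition (D), which plays the part of Lindeberg's condition in the central limit theorem. There are three main results.

First, under (D) alone, the ESD is described by a deterministic matrix equation. Under a logarithmic moment condition, (D) is also necessary for this. Second, we weaken the hypotheses of the universality principle of \cite{Y14} to conditions that are necessary when $\Sigma_p$ is a conditional covariance matrix of $\y_p$ and $\e\|\y_p\|^2=O(p)$. Third, we find all sequences $\y_p$ that obey the MP law, assuming neither isotropy nor moments.

The main tool is an exact formula for the difference between the expected log-determinant and its deterministic equivalent. This difference is always non-negative, and it dominates a fourth-moment Lindeberg ratio. The formula comes from an interpolation along which the deterministic solution stays constant, a jump-process analogue of the method of characteristics (see \cite{SW,MM}). Strict concavity was used for converse theorems in \cite{Y15,Y16}, and log-determinants were used for this purpose in \cite{X}.

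Section 2 treats universality and Section 3 the MP law. Section 4 states the non-asymptotic inequalities behind these results. Section 5 contains the proofs, with the lemmas proved in the Appendix.

\section{Universality of ESD}

Throughout, $p=p(n)$ and $p/n\to c\in(0,\infty)$, where $n\to\infty$ along any infinite set of integers. Objects indexed by $p$ may depend on $n$. We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|x\|_\infty=\max_j|x_j|$. For matrices, $\|A\|_1$ is the trace norm, $\|A\|_2$ is the Frobenius norm, and $\preceq$ is the positive semi-definite order. A sequence of non-random orthogonal projections $P_p$ in $\bR^p$ is called \emph{large} if $\rk P_p=p-o(p)$.

Let $\y_{p1},\y_{p2},\ldots$ be independent copies of $\y_p$, and put
\[S_n=\frac1n\sum_{k=1}^n\y_{pk}\y_{pk}^\top,\qquad s_n(z)=\frac1p\tr(S_n-zI)^{-1}.\]
Our main assumption is the following.

\smallskip\noindent
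{\bf (D)} There are large projections $P_p$ such that $\|A_pP_p\y_p\|_\infty/\sqrt p\pto0$ for all sequences of non-random $p\times p$ matrices $A_p$ with $\|A_p\|\le1$.
\smallskip

The projections allow $\y_p$ to behave arbitrarily in $o(p)$ directions, which cannot affect the limiting ESD. We next define the deterministic equivalent.

\begin{proposition}\label{fix}
For any random symmetric positive semi-definite $p\times p$ matrix $X$ and any $n\ge1$, $t>0$, the equation
\begin{equation}\label{eq}
Q^{-1}=tI+\e\frac{X}{1+\tr(XQ)/n}
\end{equation}
has a unique positive definite solution $Q_t(X)$. For $Q_t=Q_t(\y_p\y_p^\top)$, there is a probability measure $\mu_n$ on $[0,\infty)$ such that $p^{-1}\tr Q_t=\int(\lambda+t)^{-1}\mu_n(d\lambda)$ for all $t>0$.
\end{proposition}

When $X$ is distributed over finitely many covariance matrices, \eqref{eq} is the familiar equation for Gaussian mixtures \cite{BC}. Let $m_n(z)=\int(\lambda-z)^{-1}\mu_n(d\lambda)$ and $\mathbb C^+=\{z:\operatorname{Im}z>0\}$.

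\begin{theorem}\label{main}
If $(D)$ holds, then
\begin{equation}\label{de}
s_n(z)-m_n(z)\to0\quad\text{a.s. for all }z\in\mathbb C^+.
\end{equation}
Conversely, \eqref{de} implies $(D)$ if the variables $\log(1+\|\y_p\|^2/p)$ are uniformly integrable.
\end{theorem}

\noindent{\bf Remark 1.} The converse needs some restriction on the size of $\y_p$. If $c<1$ and $\y_p$ is $p$ times a standard normal vector, then both transforms tend to zero and (D) fails. We do not know whether tightness of $\|\y_p\|^2/p$ would suffice.
\smallskip

Now let $\Sigma_p$ be a random symmetric positive semi-definite matrix defined together with $\y_p$. Put $\z_p=\Sigma_p^{1/2}\g_p$, where $\g_p$ is standard normal and independent of $\Sigma_p$. Define $s_n^\z$ as $s_n$, with $\z_p$ in place of $\y_p$. The universality principle is the relation
\begin{equation}\label{U}
s_n(z)-s_n^\z(z)\to0\quad\text{a.s. for all }z\in\mathbb C^+.
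\end{equation}
It was proved in \cite{Y14} under two assumptions.

\smallskip\noindent
{\bf (A1)} $(\y_p^\top A_p\y_p-\tr(\Sigma_pA_p))/p\pto0$ whenever the matrices $A_p$ are non-random, symmetric, positive semi-definite and bounded in norm.\\
{\bf (A2)} $\|\Sigma_p\|_2/p\pto0$.
\smallskip

With $R_t=Q_t(\Sigma_p)$, we use the following instead.

\smallskip\noindent
{\bf (A2$'$)} $\|P_p\Sigma_pP_p\|_2/p\pto0$ for some large projections $P_p$.\\
{\bf (M)} For every $t>0$,
\[\Big\|R_t^{1/2}\,\e\Big[\frac{\y_p\y_p^\top}{1+\y_p^\top R_t\y_p/n}-\frac{\Sigma_p}{1+\tr(\Sigma_pR_t)/n}\Big]R_t^{1/2}\Big\|_1=o(p).\]
{\bf (M$'$)} For every $t>0$, $(\y_p^\top R_t\y_p-\tr(\Sigma_pR_t))/p\pto0$.

\begin{theorem}\label{univ}
Let $(A2')$ hold.
\begin{itemize}
\item[(i)] $(D)$ and $(M)$ imply \eqref{U}.
\item[(ii)] $(A1)$ and $(A2)$ imply $(D)$ and $(M)$.
\item[(iii)] Suppose that $\e\|\y_p\|^2=O(p)$ and $\e(\y_p\y_p^\top|\Sigma_p)=\Sigma_p$. Then \eqref{U} holds if and only if $(D)$ and $(M)$ hold, and also if and only if $(D)$ and $(M')$ hold.
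\end{itemize}
\end{theorem}

Parts (i) and (ii) contain Theorem 2.2 of \cite{Y14}, and Example 1 below shows that the inclusion is strict. If we are free to choose $\Sigma_p$, only (D) remains.

\begin{theorem}\label{class}
Let $\e\|\y_p\|^2=O(p)$. There exist $\Sigma_p$ satisfying $\e(\y_p\y_p^\top|\Sigma_p)=\Sigma_p$, $(A2')$ and \eqref{U} if and only if $(D)$ holds.
\end{theorem}

For a bounded population covariance matrix, as in \cite{BZ}, the conditions become explicit.

\begin{corollary}\label{det}
Let $\Sigma_p=\e\y_p\y_p^\top$ and $\|\Sigma_p\|=O(1)$. Then \eqref{U} holds if and only if
\begin{gather}
(\y_p^\top\Sigma_p^j\y_p-\tr\Sigma_p^{j+1})/p\pto0,\qquad j=0,1,2,\ldots,\label{powers}\\
\max_{2\le k\le n}|\y_{p1}^\top\y_{pk}|/p\pto0.\label{max}
\end{gather}
Under \eqref{powers}, condition \eqref{max} is equivalent to $(D)$.
\end{corollary}

\section{The Marchenko--Pastur law}

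The MP law with parameter $c$ is the limiting ESD of $S_n$ for standard normal $\y_p$ (see \cite[Chapter 3]{BS}). It is supported in $[0,(1+\sqrt c)^2]$, and its first two moments are $1$ and $1+c$. Its Stieltjes transform $q$ at $-t$ satisfies $tq+q/(1+cq)=1$. We say that $\y_p$ \emph{obeys the MP law} if the ESD of $S_n$ converges weakly to this law a.s.

\begin{theorem}\label{iso}
Let $\e\y_p\y_p^\top=I$. Then $\y_p$ obeys the MP law if and only if $\|\y_p\|^2/p\pto1$ and \eqref{max} holds. If $\|\y_p\|^2\le Kp$ a.s. for a constant $K$, then \eqref{max} is equivalent to $\e(\y_{p1}^\top\y_{p2})^4=o(p^3)$.
\end{theorem}

The next theorem makes no assumption on $\y_p$.

\begin{theorem}\label{gen}
The vectors $\y_p$ obey the MP law if and only if $(D)$ holds and there are large projections $P_p$ and events $\Omega_p$ with $\p(\Omega_p)\to1$ such that $\x_p=P_p\y_p1_{\Omega_p}$ is square integrable and
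\begin{equation}\label{trim}
\|\x_p\|^2/p\pto1,\qquad \|\e\x_p\x_p^\top-I\|_2^2/p\to0.
\end{equation}
\end{theorem}

\noindent{\bf Example 1.} Fix $m\ge2$ and a random unit vector $\theta$ in $\bR^m$ with $\e\theta\theta^\top=I/m$. For independent copies $\theta_j$, let $\y_p=\sqrt p\,\theta_1\otimes\cdots\otimes\theta_d$, where $p=m^d$ and $d\to\infty$. Then
\[p^{-3}\e(\y_{p1}^\top\y_{p2})^4=\big(m\,\e(\theta_1^\top\theta_2)^4\big)^d,\qquad m\,\e(\theta_1^\top\theta_2)^4\le m\,\e(\theta_1^\top\theta_2)^2=1.\]
Equality means that $|\theta_1^\top\theta_2|\in\{0,1\}$ a.s. So the MP law holds if and only if $\theta$ is not concentrated on the axes of an orthonormal basis. On the other hand, (A1) with $\Sigma_p=I$ always fails, as the matrices $A\otimes I\otimes\cdots\otimes I$ show. Tensor products with $m\to\infty$ are studied in \cite{CYY,Yu}.

\smallskip\noindent{\bf Example 2.} Let $f_1,\ldots,f_N$ be unit vectors with $\sum_if_if_i^\top=(N/p)I$, and let $\y_p$ be chosen uniformly from the vectors $\sqrt pf_i$. The MP law holds if and only if $pN^{-2}\sum_{i,j}(f_i^\top f_j)^4\to0$. This quantity is at most $p/N+\max_{i\ne j}(f_i^\top f_j)^2$. Hence it suffices that the redundancy $N/p$ tends to infinity and the coherence tends to zero, however slowly. Compare \cite{CX} on mutually unbiased bases.

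\section{Inequalities for log-determinants and resolvents}

In this section $p$, $n$ and $t>0$ are fixed. Define
\begin{equation}\label{u}
u=\frac{Q_t^{1/2}\y_p}{\sqrt{n+\y_p^\top Q_t\y_p}},\qquad \ell_n(t)=n\,\e(u^\top u')^4,
\end{equation}
where $u'$ is an independent copy of $u$. By \eqref{eq},
\begin{equation}\label{bessel}
\|u\|<1,\qquad n\,\e uu^\top=I-tQ_t\preceq I.
\end{equation}
Let $N$ be a Poisson variable with mean $n$, independent of the sample. Put
\[\wt S_n=\frac1n\sum_{k=1}^N\y_{pk}\y_{pk}^\top,\qquad \Lambda_t=\e\log\det(I+\wt S_n/t),\qquad \Psi_t=p\int\log(1+\lambda/t)\,\mu_n(d\lambda).\]
The first result shows that the Lindeberg ratio $\ell_n(t)$ gives the exact order of the error for bounded vectors, and a lower bound in general.

\begin{theorem}\label{gap}
If $\e\log(1+\|\y_p\|^2)<\infty$, then
\[\Psi_t-\Lambda_t\ge10^{-5}\,n\,\ell_n(t).\]
If $\|\e\y_p\y_p^\top\|\le Kt$ and $\|\y_p\|^2\le Knt$ a.s., then also $\Psi_t-\Lambda_t\le C(K)\,n\,\ell_n(t)$, where $C(K)$ depends only on $K$.
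\end{theorem}

\begin{theorem}\label{res}
For every $\eta\in(0,1)$ there is $C(\eta)$ such that, for all $p,n,t$ and all $\y_p$,
\[t\,\big|\e\tr(S_n+tI)^{-1}-\tr Q_t\big|\le2\eta n+\sqrt n+C(\eta)(n+p)\sqrt{\ell_n(t)}.\]
\end{theorem}

\section{Proofs}

We often omit the index $p$, and we put $\varphi(x)=x-\log(1+x)\ge0$. Two standard facts will be used.

The first is the rank inequality \cite[Theorem A.43]{BS}. If $A,B\succeq0$ and $\rk(A-B)\le k$, then the distribution functions of their ESDs differ by at most $k/p$. Consequently, $t|\tr(A+tI)^{-1}-\tr(B+tI)^{-1}|\le k$.

Second, the rank inequality and the bounded differences inequality give $s_n(z)-\e s_n(z)\to0$ a.s. for $z\in\mathbb C^+$. Stieltjes transforms of probability measures on $[0,\infty)$ are analytic and locally uniformly bounded off $[0,\infty)$. By Vitali's theorem, \eqref{de} is therefore equivalent to $\e s_n(-t)-m_n(-t)\to0$ for all $t>0$. It is enough to check this on a set of $t$ with an accumulation point in $(0,\infty)$. The same applies to \eqref{U}.

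Theorems \ref{gap} and \ref{res} are proved last. The proof of Theorem \ref{res} uses only the existence and uniqueness of $Q_t$. The proof of Theorem \ref{gap} also uses Lemma \ref{var}.

\pf{Proposition \ref{fix}} Let $\Phi(Q)$ be the inverse of the right-hand side of \eqref{eq}. On positive definite matrices, $\Phi$ is continuous and order preserving, and $\Phi(Q)\preceq I/t$. By dominated convergence, $\varepsilon\Phi(\varepsilon I)^{-1}\to0$ as $\varepsilon\to0$, so $\varepsilon I\preceq\Phi(\varepsilon I)$ for small $\varepsilon$. The iterates of $\Phi$ started at $\varepsilon I$ then increase to a solution. Uniqueness follows from the next lemma.

\begin{lemma}\label{stab}
If $Q$ is a positive definite solution of \eqref{eq} and $Q_0$ is any positive definite matrix, then
\[t\|Q-Q_0\|_1\le\Big\|I-tQ_0-Q_0^{1/2}\,\e\frac X{1+\tr(XQ_0)/n}\,Q_0^{1/2}\Big\|_1.\]
\end{lemma}

To construct $\mu_n$, fix $p$ and $n$. Let $\theta$ be uniform on the unit sphere of $\bR^k$ and independent of $\y$. Consider $nk$ observations of the vector $\sqrt k\,\y\otimes\theta\in\bR^{pk}$. For this model, \eqref{eq} is solved by $Q_t\otimes I_k$, the vector \eqref{u} is $u\otimes\theta$, and the Lindeberg ratio is $3\ell_n(t)/(k+2)$. By Theorem \ref{res}, the Stieltjes transform of the expected ESD at $-t$ tends to $p^{-1}\tr Q_t$ as $k\to\infty$. Let $\mu_n$ be a vague limit point of these ESDs. Its mass is one, since $Q_t\preceq I/t$ gives $p-t\tr Q_t=n\e\|u\|^2\to0$ as $t\to\infty$. Q.e.d.

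\pf{Theorem \ref{main}} We need three lemmas.

\begin{lemma}\label{proj}
Let $Q=Q_t(X)$, $V=Q^{1/2}XQ^{1/2}/(n+\tr(XQ))$, and let $P$ be an orthogonal projection of rank $p-k$. There is an orthogonal projection $\wt P$ such that $\wt PQ^{1/2}=\wt PQ^{1/2}P$ and $\e\tr((I-\wt P)V)\le k/n$.
\end{lemma}

\begin{lemma}\label{lind}
For each $n$, let $u_1,\ldots,u_n$ be independent copies of a vector $u$ in $\bR^p$ with $\|u\|\le1$ and $n\e uu^\top\preceq I$. Put $\ell=n\e(u_1^\top u_2)^4$. Then every $p\times p$ matrix $A$ satisfies
\begin{equation}\label{l4}
\e\|Au\|_\infty^4\le\|A\|^4\sqrt{\ell p/n},
\end{equation}
and the following are equivalent:
\begin{itemize}
\item[(a)] $\|A_pu\|_\infty\pto0$ for all sequences of $p\times p$ matrices with $\|A_p\|\le1$;
\item[(b)] $\max_{2\le k\le n}|u_1^\top u_k|\pto0$;
\item[(c)] $\ell\to0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{var}
Let $\e\log(1+\tr X)<\infty$. Over positive definite $Q$, the function
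\[F_t(Q;X)=t\tr Q-p-\log\det(tQ)+n\,\e\log(1+\tr(XQ)/n)\]
is minimized at $Q_t(X)$. Its minimum $\Psi_t(X)$ satisfies
\[0\le\Psi_t(X)=\int_t^\infty\Big(\frac p\tau-\tr Q_\tau(X)\Big)d\tau\le n\,\e\log\Big(1+\frac{\tr X}{nt}\Big).\]
In particular, $\Psi_t(\y\y^\top)=\Psi_t$.
\end{lemma}

{\it Sufficiency.} Fix $t$ and let $u$ be given by \eqref{u}. Apply Lemma \ref{proj} to $X=\y\y^\top$ and the projection $P$ from (D). Here $V=uu^\top$. For $\|A\|\le1$,
\[\|Au\|_\infty\le n^{-1/2}\|A\wt PQ_t^{1/2}P\y\|_\infty+\|(I-\wt P)u\|\pto0,\]
because $\|Q_t\|\le1/t$. Lemma \ref{lind} gives $\ell_n(t)\to0$. Then $\e s_n(-t)-m_n(-t)\to0$ by Theorem \ref{res}.

{\it Necessity.} We begin with an observation that will be used twice. Suppose that $\log(1+\|\y_p\|^2/p)$ and $\log(1+\tr X_p/p)$ are uniformly integrable. Then
\begin{equation}\label{imp}
\e s_n(-\tau)-p^{-1}\tr Q_\tau(X_p)\to0\ \text{ for all }\tau>0
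\quad\Longrightarrow\quad\Psi_t(X_p)-\Lambda_t=o(n).
\end{equation}
Indeed, for $T>t$,
\[\Psi_t(X_p)-\Lambda_t=\int_t^T\big(\e\tr(\wt S_n+\tau I)^{-1}-\tr Q_\tau(X_p)\big)d\tau+\Psi_T(X_p)-\Lambda_T.\]
The integral is $o(n)$ by the rank inequality, the bound $\e|N-n|\le\sqrt n$, and bounded convergence. Hadamard's inequality gives $0\le\Lambda_T\le n\e\log(1+\|\y\|^2/(nT))$, and Lemma \ref{var} bounds $\Psi_T(X_p)$ in the same way. By uniform integrability, both bounds divided by $n$ tend to zero as $T\to\infty$, uniformly in $n$. This proves \eqref{imp}.

Now assume \eqref{de}. By \eqref{imp} with $X_p=\y\y^\top$ and Theorem \ref{gap}, $\ell_n(1)\to0$. It remains to show that
\begin{equation}\label{toD}
\ell_n(1)\to0\ \text{ and tightness of }\|\y_p\|^2/p\ \text{ imply (D)}.
\end{equation}
Write $Q=Q_1$ and choose $\eta=\eta_n\to0$ with $\eta^{-2}\sqrt{\ell_n(1)}\to0$. Let $P$ be the spectral projection of $Q$ for $[\eta,\infty)$, and let $k=p-\rk P$. Multiplying \eqref{eq} by $Q(I-P)$ and taking traces, we get
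\[k\le\eta k+n\,\e\min\{1,\eta\|\y\|^2/n\}.\]
Thus $k=o(n)$. Furthermore,
\[n^{-1/2}AP\y=(1+\y^\top Q\y/n)^{1/2}APQ^{-1/2}u.\]
The scalar factor is tight since $Q\preceq I$. For $\|A\|\le1$, \eqref{l4} gives
\[\e\|APQ^{-1/2}u\|_\infty^4\le\eta^{-2}\sqrt{\ell_n(1)p/n}\to0.\]
Hence (D) holds. Q.e.d.

\pf{Theorem \ref{univ}} (i) By (M) and Lemma \ref{stab} with $X=\y\y^\top$ and $Q_0=R_t$, we have $\|Q_t-R_t\|_1=o(p)$. Theorem \ref{main} then gives $\e s_n(-t)-p^{-1}\tr R_t\to0$. So it suffices to show that (A2$'$) implies
\begin{equation}\label{gauss}
\e s_n^\z(-t)-p^{-1}\tr R_t\to0,\qquad t>0.
\end{equation}
For this we check (D) and (M) for $\z_p$. With $P$ from (A2$'$) and $\|A\|\le1$,
\[\e\big(\|AP\z\|_\infty^4\,\big|\,\Sigma\big)\le3\sum_j(AP\Sigma PA^\top)_{jj}^2\le3\|P\Sigma P\|_2^2,\]
which gives (D). For (M) we use the following lemma.

\begin{lemma}\label{cond}
Let $\e(\x\x^\top|\Sigma)=\Sigma$, and let $Q$ be non-random and positive definite. Put $b=\x^\top Q\x/n$, $\beta=\tr(\Sigma Q)/n$ and $\xi=(b-\beta)/(1+\beta)$. Then $\e\xi=0$ and
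\[\Big\|Q^{1/2}\,\e\Big[\frac{\x\x^\top}{1+b}-\frac\Sigma{1+\beta}\Big]Q^{1/2}\Big\|_1\le2n\,\e\min\{1,|\xi|\}.\]
\end{lemma}

Take $\x=\z$ and $Q=R_t$, and let $V$ and $\wt P$ be as in Lemma \ref{proj} with $X=\Sigma$. Then $\e(\xi^2|\Sigma)=2\|V\|_2^2$. Writing $V=V^{1/2}\wt PV^{1/2}+V^{1/2}(I-\wt P)V^{1/2}$, we obtain
\[\|V\|_2\le\|\wt PV\wt P\|_2+\tr((I-\wt P)V)\le\frac{\|P\Sigma P\|_2}{tn}+\tr((I-\wt P)V)\pto0.\]
Thus $\xi\pto0$, and (M) holds for $\z_p$.

(ii) By linearity, (A1) extends to all bounded symmetric matrices. Since it holds for all sequences, it holds uniformly over bounded sets of such matrices. The norm in (M) is at most
\[n\sup_{-R_t\preceq A\preceq R_t}\e\Big|\frac{\y^\top A\y/n}{1+\y^\top R_t\y/n}-\frac{\tr(\Sigma A)/n}{1+\tr(\Sigma R_t)/n}\Big|.\]
The function $\alpha/(1+\beta)$ is bounded and Lipschitz on $\{|\alpha|\le\beta\}$, and $\|R_t\|\le1/t$. So (M) holds.

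Next, let $\|A\|\le1$, let $a_j^\top$ be the rows of $A$, and put $\zeta_j=(a_j^\top\y)^2-a_j^\top\Sigma a_j$. For independent random signs $\varepsilon_j$, the matrix $\sum_j\varepsilon_ja_ja_j^\top$ has norm at most one. Hence $\sum_j\varepsilon_j\zeta_j/p\pto0$. Given $(\y,\Sigma)$, symmetry shows that $|\sum_j\varepsilon_j\zeta_j|\ge\max_j|\zeta_j|$ with probability at least $1/2$. Therefore $\max_j|\zeta_j|/p\pto0$. Since $a_j^\top\Sigma a_j\le\|\Sigma\|_2$, (A2) gives (D) with $P_p=I$.

(iii) By Lemma \ref{cond}, (M$'$) implies (M). In view of (i), we only have to deduce (D) and (M$'$) from \eqref{U}. Note that $\e\tr\Sigma=\e\|\y\|^2=O(p)$. By \eqref{U}, \eqref{gauss} and \eqref{imp}, $\Psi_t(\Sigma)-\Lambda_t=o(n)$. Let $\xi$ be as in Lemma \ref{cond} with $\x=\y$ and $Q=R_t$. Since $\e\xi=0$,
\[F_t(R_t;\Sigma)-F_t(R_t;\y\y^\top)=-n\e\log(1+\xi)=n\e\varphi(\xi).\]
Lemma \ref{var} and Theorem \ref{gap} now give
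\[\Psi_t(\Sigma)-\Lambda_t\ge n\e\varphi(\xi)+\Psi_t-\Lambda_t\ge n\e\varphi(\xi)+10^{-5}n\ell_n(t).\]
So $\xi\pto0$ and $\ell_n(t)\to0$. The first relation gives (M$'$), as $\tr(\Sigma R_t)/n$ is tight. The second gives (D) by \eqref{toD}. Q.e.d.

\pf{Theorem \ref{class}} The necessity of (D) is contained in Theorem \ref{univ}(iii). Conversely, assume (D). Put $t_j=1+1/j$ and $b_j=\y^\top Q_{t_j}\y/n$. Let $\mathcal F$ be generated by $\lfloor k\min\{b_j,k\}\rfloor$, $j\le k$. Here $k=k(n)\to\infty$ so slowly that $\mathcal F$ has at most $p^{1/5}$ atoms. Set $\Sigma=\e(\y\y^\top|\mathcal F)$, so that $\e(\y\y^\top|\Sigma)=\Sigma$.

Let $C=\e\y\y^\top$, and let $P$ be its spectral projection for $[0,\sqrt p]$. These projections are large because $\tr C=O(p)$. Summing over the atoms $\Omega$ of $\mathcal F$, we get
\[\e\|P\Sigma P\|_2=\sum_\Omega\|P\,\e(\y\y^\top1_\Omega)P\|_2\le p^{1/5}\|PCP\|_2\le p^{1/5}(\sqrt p\,\tr C)^{1/2}=o(p).\]
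Thus (A2$'$) holds.

Fix $j$. For $k\ge j$, we have $|b_j-\e(b_j|\mathcal F)|\le1/k$ on the event $\{b_j<k\}$, whose probability tends to one. Apply Lemma \ref{cond} with $Q=Q_{t_j}$, and then Lemma \ref{stab} with $X=\Sigma$ and $Q_0=Q_{t_j}$. This gives $\|R_{t_j}-Q_{t_j}\|_1=o(p)$. By Theorem \ref{main} and \eqref{gauss}, $\e s_n(-t_j)-\e s_n^\z(-t_j)\to0$. The points $t_j$ accumulate at $1$, so \eqref{U} follows. Q.e.d.

\pf{Corollary \ref{det}} Let $\|\Sigma_p\|\le K$ with $K\ge1$. Then (A2) holds, and Theorem \ref{univ}(iii) applies. By \eqref{eq}, $R_t=(tI+a_t\Sigma)^{-1}$ with $(1+Kp/(nt))^{-1}\le a_t\le1$.

We first show that (M$'$) is equivalent to \eqref{powers}. The functions $f\in C[0,K]$ with
\[\e|\y^\top f(\Sigma)\y-\tr(\Sigma f(\Sigma))|=o(p)\]
form a closed linear subspace $L$. For non-negative forms, convergence in probability and in mean are equivalent here, since $\e|Z-\e Z|=2\e(\e Z-Z)^+$. Thus \eqref{powers} means that $L=C[0,K]$. This implies (M$'$), because the functions $(t+a\lambda)^{-1}$, $0\le a\le1$, form a compact set. Conversely, assume (M$'$). Any subsequence has a further subsequence along which $a_t$ converges for all integers $t\ge1$. Along it, $L$ contains $(\tau+\lambda)^{-1}$ for arbitrarily large $\tau$. Expanding in powers of $1/\tau$, we see by induction that $L$ contains all monomials. This gives \eqref{powers}.

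Now assume \eqref{powers}, and put $\x=\y1_{\{\|\y\|^2\le2Kp\}}$. The case $j=0$ gives $\p(\x\ne\y)\to0$ and $\e\|\y-\x\|^2=o(p)$. For large projections $P$, we have $\e\|(I-P)\y\|^2=o(p)$. Also,
\[\e\sum_{k=2}^n\big(\x_{p1}^\top(\y_{pk}-\x_{pk})\big)^2\le nK\,\e\|\y-\x\|^2=o(p^2).\]
Hence (D) and \eqref{max} are equivalent, respectively, to (a) and (b) of Lemma \ref{lind} for $u=\x/(C\sqrt n)$, where $C$ is a sufficiently large constant. Q.e.d.

\pf{Theorem \ref{iso}} Take $\Sigma_p=I$ in Corollary \ref{det}. For the last claim, apply Lemma \ref{lind} to $u=\y/(C\sqrt n)$. Q.e.d.

\pf{Theorem \ref{gen}} Suppose first that $\x=P\y1_\Omega$ is as in the statement. By the rank inequality, $\x$ obeys the MP law if and only if $\y$ does. Likewise, $\x$ satisfies (D) if and only if $\y$ does, since the intersection of two subspaces of codimension $o(p)$ has codimension $o(p)$.

By \eqref{trim}, $\|\e\x\x^\top-I\|_1=o(p)$ and $\|\x\|^2/p\to1$ in mean. Let $q$ be the Stieltjes transform of the MP law at $-t$. Lemma \ref{stab} with $Q_0=qI$ gives
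\[t\|Q_t(\x\x^\top)-qI\|_1\le q\Big\|\frac I{1+cq}-\e\frac{\x\x^\top}{1+q\|\x\|^2/n}\Big\|_1=o(p).\]
By Theorem \ref{main}, $\x$ obeys the MP law if and only if it satisfies (D). It remains to construct $\x$ when $\y$ obeys the MP law.

Fix $\delta\in(0,1)$. For $T>0$ and $\y$ independent of $S_n$, put $b=\y^\top(S_n+TI)^{-1}\y/n$ and $S'=S_n+\y\y^\top/n$. Exchangeability, the Sherman--Morrison formula and the rank inequality give
\[(n+1)\e\frac b{1+b}=\e\tr\big(S'(S'+TI)^{-1}\big)\le1+\e\tr\big(S_n(S_n+TI)^{-1}\big)\le\frac pT+o(p).\]
Let $\Pi$ be the spectral projection of $S_n$ for $[0,T]$. Then $\e\rk(I-\Pi)=o(p)$ for large $T$, and $\|\Pi\y\|^2\le2Tnb$. Hence, for a suitable $T=T(\delta)$ and all large $n$, we can fix a realization of $\Pi$ such that $\rk(I-\Pi)\le\delta p$ and the event $\Omega=\{\|\Pi\y\|^2\le2Tn\}$ has probability at least $1-\delta$.

The matrix $\e(\Pi\y\y^\top\Pi1_\Omega)$ has trace at most $2Tn$. Remove from the range of $\Pi$ its eigenvectors with eigenvalues above $K=4Tc/\delta$. For large $n$, this gives a projection $P$ of rank at least $(1-2\delta)p$. The vector $\x=P\y1_\Omega$ and the matrix $C=\e\x\x^\top$ satisfy $\|\x\|^2\le2Tn$ and $\|C\|\le K$.

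Let $S^\x$ be the sample covariance matrix of $\x$ and $\nu_n$ its expected ESD. The third moments of $\nu_n$ are bounded, since
\[\e\tr(S^\x)^3\le\tr C^3+3n^{-1}\e(\|\x\|^2\x^\top C\x)+n^{-2}\e\|\x\|^6=O(p).\]
As $S^\x\preceq PS_nP$, the ordered eigenvalues of $S^\x$ do not exceed those of $S_n$. Also, the distribution functions of the two expected ESDs differ by at most $(4+n/p)\delta$. Therefore
\[\varlimsup\int\lambda^2d\nu_n\le1+c,\qquad\varliminf\int\lambda\,d\nu_n\ge1-(1+\sqrt c)^2(4+1/c)\delta.\]
Now let $\delta=\delta_n\to0$ slowly enough that $\tau=\int\lambda\,d\nu_n=\tr C/p\ge1-o(1)$ and $\int\lambda^2d\nu_n\le1+c+o(1)$. A direct computation gives
\[\int\lambda^2d\nu_n=\Big(1-\frac1n\Big)\Big(\tau^2+\frac{\|C-\tau I\|_2^2}p\Big)+\frac pn\Big(\tau^2+\var\frac{\|\x\|^2}p\Big).\]
This forces $\tau\to1$, $\|C-\tau I\|_2^2=o(p)$ and $\var(\|\x\|^2/p)\to0$. Thus \eqref{trim} holds. Q.e.d.

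\pf{Theorem \ref{gap}} Write $Q=Q_t$, $B=tQ$ and $\ell=\ell_n(t)$. Put $v=Q^{1/2}\y/\sqrt n$ and $w=1/(1+\|v\|^2)$, so that $u=\sqrt w\,v$ and $\|u\|^2=1-w$. Let $v_k$ correspond to $\y_{pk}$, and let $N_s$ be an independent Poisson process of rate $n$. For $0\le s\le1$, define
\[M_s=(1-s)I+sB+\sum_{k\le N_s}v_kv_k^\top,\qquad G_s=M_s^{-1}.\]
Then $M_0=I$, and $M_1$ is distributed as $Q^{1/2}(\wt S_n+tI)Q^{1/2}$. Moreover, $M_s\succeq B$ and $M_s\succeq(1-s)I$.

Take $v$ independent of this process and, with $G=G_s$, put
\[\Delta=\Delta_s=u^\top(G-I)u,\qquad r=1+\Delta=w+u^\top Gu=w(1+v^\top Gv).\]
Between jumps, $\dot M=-(I-B)=-n\e uu^\top$. A jump by $vv^\top$ increases $\log\det M$ by $\log(1+v^\top Gv)$, which is integrable. Therefore
\begin{align*}
\frac d{ds}\e\log\det M_s&=n\e\big[\log(1+v^\top Gv)-u^\top Gu\big]\\
&=n\e\log(1+\|v\|^2)-(p-\tr B)-n\e\varphi(\Delta_s).
\end{align*}
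Integrating and using Lemma \ref{var}, we obtain the identity
\begin{equation}\label{sum}
\Psi_t-\Lambda_t=n\int_0^1\e\varphi(\Delta_s)\,ds.
\end{equation}

To estimate its right-hand side, put
\[d(s)=\e\Delta_s^2,\qquad J(s)=\int_0^sd(\sigma)\,d\sigma,\qquad H_s=\e G_s-I.\]
For a fixed symmetric matrix $A$, let $\ell[A]=n\e(u^\top Au')^4$. This is a convex function of $A$, and $\ell[I]=\ell$.

\begin{lemma}\label{flow}
Suppose that $\gamma\ge1$ and $\|G_s\|\le\gamma$ a.s. for $s\le s_0$. With no moment assumption on $\y$, for $s\le s_0$ we have
\begin{gather}
\gamma^{-2}\e\ell[G_s]-12\gamma^2d(s)\le\dot d(s)\le16\gamma^2d(s)+4\gamma^4\ell,\label{dd}\\
d(s)\le\gamma^2e^{16\gamma^2}\ell,\qquad\|H_s\|_2^2\le12\gamma^4nJ(s).\label{dH}
\end{gather}
\end{lemma}

For the lower bound, take $s_0=1/2$ and $\gamma=2$. Since $\|H_s\|\le2$, \eqref{bessel} and \eqref{dH} give
\[\ell[H_s]\le4n\e(u^\top H_su')^2\le4\|H_s\|_2^2/n\le768J(s).\]
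By convexity, $\ell\le8\e\ell[G_s]+8\ell[H_s]$. So \eqref{dd} yields $\dot d\ge\ell/32-192J-48d$. Integrating, we get $d(s)\ge s\ell/32-144J(1/2)$ for $s\le1/2$. A second integration gives $73J(1/2)\ge\ell/256$. Finally, $\Delta_s\in(-1,1]$ for $s\le1/2$, and $\varphi(x)\ge x^2/4$ on this interval. By \eqref{sum},
\[\Psi_t-\Lambda_t\ge nJ(1/2)/4\ge10^{-5}n\ell.\]

Under the additional assumptions, \eqref{eq} gives $B\succeq I/(1+K)$. We may therefore take $s_0=1$ and $\gamma=1+K$. Also $r\ge w\ge1/(1+K)$, so $\varphi(\Delta)\le\Delta^2/r\le(1+K)\Delta^2$. The upper bound follows from \eqref{sum} and \eqref{dH}. Q.e.d.

\pf{Theorem \ref{res}} Keep the above notation, and take $s=s_0=1-\eta$ and $\gamma=1/\eta$. Put
\[\wt G=\Big(B+\sum_{k\le N_s}v_kv_k^\top\Big)^{-1}\succeq G_s.\]
Then $\tr(B\wt G)=t\tr(tI+n^{-1}\sum_{k\le N_s}\y_{pk}\y_{pk}^\top)^{-1}$. By the rank inequality,
\[|\e\tr(B\wt G)-t\,\e\tr(S_n+tI)^{-1}|\le\e|N_s-n|\le\eta n+\sqrt n.\]
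On the one hand, $\e\tr(B\wt G)\ge\e\tr(BG_s)\ge\tr B-\sqrt p\,\|H_s\|_2$. On the other hand, $\tr(B\wt G)=p-\sum_{k\le N_s}v_k^\top\wt Gv_k$. The identity $\e[N_sf(N_s-1)]=sn\e f(N_s)$ and the Sherman--Morrison formula give
\[\e\tr(B\wt G)=p-sn\,\e\frac{v^\top\wt Gv}{1+v^\top\wt Gv}\le p-sn\,\e\frac{v^\top G_sv}{1+v^\top G_sv}=p-sn\,\e\Big(\|u\|^2+\frac wr\Delta_s\Big).\]
Since $w\le r$ and $n\e\|u\|^2=p-\tr B\le n$, the right-hand side is at most $\tr B+\eta n+n\sqrt{d(s)}$. Now apply \eqref{dH}. Q.e.d.

\appendix
\section{Appendix}

\pf{Lemma \ref{stab}} Denote by $H$ the matrix whose norm appears on the right. Let $W=Q_0^{-1/2}QQ_0^{-1/2}$, let $\Pi_+$ be its spectral projection for $(1,\infty)$, and let $\Pi_-=I-\Pi_+$. Put
\[A_\pm=Q_0^{1/2}W\Pi_\pm Q_0^{1/2},\qquad A_\pm^0=Q_0^{1/2}\Pi_\pm Q_0^{1/2}.\]
These matrices are positive semi-definite, with $A_++A_-=Q$ and $A_+^0+A_-^0=Q_0$. Also $A_+\succeq A_+^0$ and $A_-\preceq A_-^0$. Define
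\[h_\pm=n\e\frac{\tr(XA_\pm)}{n+\tr(XQ)},\qquad h_\pm^0=n\e\frac{\tr(XA_\pm^0)}{n+\tr(XQ_0)}.\]
For $\alpha,\beta\ge0$, the function $\alpha/(n+\alpha+\beta)$ increases in $\alpha$ and decreases in $\beta$. Hence $h_+\ge h_+^0$ and $h_-\le h_-^0$. By \eqref{eq} and the definition of $H$,
\[t\tr A_\pm+h_\pm=\tr(A_\pm Q^{-1})=\tr\Pi_\pm=t\tr A_\pm^0+h_\pm^0+\tr(\Pi_\pm H).\]
It follows that
\[t\|Q-Q_0\|_1\le t\tr(A_+-A_+^0)+t\tr(A_-^0-A_-)\le\tr((\Pi_+-\Pi_-)H)\le\|H\|_1.\]
Q.e.d.

\pf{Lemma \ref{proj}} Let $I-\wt P$ be the orthogonal projection onto the range of $Q^{1/2}(I-P)$. It has rank $k$, and $n\e V=I-tQ\preceq I$ by \eqref{eq}. Q.e.d.

\pf{Lemma \ref{lind}} Let $a_j^\top$ be the rows of $A$. By the Cauchy--Schwarz inequality for tensors,
\[\e\sum_j(a_j^\top u)^4=\Big\langle\e u^{\otimes4},\sum_ja_j^{\otimes4}\Big\rangle\le\Big(\frac\ell n\Big)^{1/2}\Big(\sum_{i,j}(a_i^\top a_j)^4\Big)^{1/2}.\]
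The last sum is at most $\|A\|^4\|AA^\top\|_2^2\le p\|A\|^8$. This proves \eqref{l4}, and so (c) implies (a).

Assume (a). It holds uniformly over matrices of bounded norm. By splitting the rows into blocks, it extends to $(n-1)\times p$ matrices. Let $U$ have rows $u_2^\top,\ldots,u_n^\top$, and let $\Pi$ be the spectral projection of $U^\top U$ for $[0,K]$. Then
\[\|Uu_1\|_\infty\le\|U\Pi u_1\|_\infty+\|(I-\Pi)u_1\|.\]
The first term tends to zero in probability, because $U\Pi$ is independent of $u_1$ and has norm at most $\sqrt K$. The second moment of the other term is at most $\e\rk(I-\Pi)/n\le\e\tr(U^\top U)/(nK)\le1/K$. As $K$ is arbitrary, (b) follows.

Assume (b), and put $Z=\sum_{k\ge2}(u_1^\top u_k)^2$. Given $u_1$, this is a sum of independent $[0,1]$-valued variables with total mean at most one. So $\e Z^2\le2$, and
\[(n-1)\e(u_1^\top u_2)^4\le\e\big(Z\|Uu_1\|_\infty^2\big)\le\big(2\e\|Uu_1\|_\infty^4\big)^{1/2}\to0\]
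by bounded convergence. Q.e.d.

\pf{Lemma \ref{var}} The first step is the geodesic convexity argument known from covariance estimation \cite{W}. Let $Q=Q_t(X)$, and let $V$ be as in Lemma \ref{proj}. Any positive definite matrix has the form $Q'=Q^{1/2}e^HQ^{1/2}$ with $H$ symmetric. Jensen's inequality in an eigenbasis of $H$ gives
\[\log\frac{n+\tr(XQ')}{n+\tr(XQ)}\ge\tr(VH).\]
Since $e^H-I\succeq H$, we get $F_t(Q';X)-F_t(Q;X)\ge\tr((tQ-I+n\e V)H)=0$.

We have $F_t\ge0$, and the upper bound for $\Psi_t(X)$ is $F_t(I/t;X)$. In particular, $\Psi_t(X)\to0$ as $t\to\infty$. The function $\Psi_t(X)+p\log t$ is a minimum of affine functions of $t$. It is therefore concave, with supergradient $\tr Q_t(X)$. This gives the integral formula. Q.e.d.

\pf{Lemma \ref{cond}} We have $\e(b|\Sigma)=\beta$, so $\e\xi=0$. Also $\e[\Sigma/(1+\beta)]=\e[\x\x^\top/(1+\beta)]$. Hence the norm is at most
\[n\,\e\Big[b\,\Big|\frac1{1+b}-\frac1{1+\beta}\Big|\Big]\le n\e|\xi|.\]
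Since $\xi\ge-1$, we have $\e|\xi|=2\e\xi^-\le2\e\min\{1,|\xi|\}$. Q.e.d.

\pf{Lemma \ref{flow}} Let $u$, $u'$ and $G=G_s$ be independent, and let $\Delta',r'$ correspond to $u'$. Between jumps, $\dot G=G(n\e u'u'^\top)G$. A jump by $v'v'^\top$ changes $G$ by $-Gu'u'^\top G/r'$. Put $a=(u^\top Gu')^2$ and $\kappa=a/r'$, so that $a-\kappa=\kappa\Delta'$. The process $G$ is bounded, and its generator gives
\begin{align}
\dot d&=n\e\big[2\Delta a+(\Delta-\kappa)^2-\Delta^2\big]=n\e\big[2\Delta\Delta'\kappa+\kappa^2\big],\label{g1}\\
\dot H&=n\e\big[(\Delta/r)\,Guu^\top G\big].\label{g2}
\end{align}
Write $\e_u$ for integration over $u$ only. From \eqref{bessel}, $r=w+u^\top Gu$ and the Cauchy--Schwarz inequality, we get
\[0<r\le\gamma,\quad|\Delta|\le\gamma,\quad\|Gu\|^2\le\gamma r,\quad\kappa\le\gamma,\quad n\e_u\kappa\le\gamma,\quad n\e_ua\le\gamma^2.\]
In addition, $\p(r<1/2)\le4d$. With $T=\e(uu^\top\otimes uu^\top)\succeq0$, we have
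\[\ell[G]=n\|T^{1/2}(G\otimes G)T^{1/2}\|_2^2\le\gamma^4n\|T\|_2^2=\gamma^4\ell.\]

We split \eqref{g1} according to the value of $r'$. On $\{r'\ge1/2\}$ we have $\kappa\le2a$. There the first term contributes at most $2n\e[(\Delta^2+\Delta'^2)a]\le4\gamma^2d$ in absolute value, and the second at most $4\e\ell[G]\le4\gamma^4\ell$. On $\{r'<1/2\}$ we have $|\Delta'|\le1$. There the two terms contribute at most $8\gamma^2d$ and $4\gamma^2d$ in absolute value. Since also $\kappa\ge a/\gamma$, we obtain \eqref{dd}. The first bound in \eqref{dH} follows from Gronwall's inequality and $d(0)=0$.

For the second bound, fix $s$ and put $H=H_s$, so that $\|H\|\le\gamma$. By \eqref{g2},
\[\|H\|_2^2=\int_0^sn\e\Big[\frac{\Delta_\sigma}{1+\Delta_\sigma}\,u^\top G_\sigma HG_\sigma u\Big]d\sigma.\]
The part of the integrand with $1+\Delta_\sigma\ge1/2$ is at most
\[2(nd(\sigma))^{1/2}\big(n\e\|G_\sigma HG_\sigma u\|^2\big)^{1/2}\le2\gamma^2(nd(\sigma))^{1/2}\|H\|_2.\]
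The remaining part is at most $4\gamma^2nd(\sigma)$. Thus
\[\|H\|_2^2\le2\gamma^2(nJ(s))^{1/2}\|H\|_2+4\gamma^2nJ(s),\]
which implies $\|H\|_2^2\le12\gamma^4nJ(s)$. Q.e.d.

\end{document}
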